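\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\large\bf A Short Proof of the Hyperbolicity Criteria\\ for Expansive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Expansive graphs generalize the augmented trees of iterated function systems. Kong, Lau and Wang proved that for these graphs, Gromov hyperbolicity is equivalent both to a bound on the horizontal geodesics and to the $(m,k)$-departing property. We give a short proof of their theorem from the definitions. Counting the steps of one geodesic shows that, under the bound, the ancestors of two vertices are horizontally close on every level up to their Gromov product. Hyperbolicity and the departing property each follow from this in two lines. The same estimate gives the doubling property of the boundary and its H\"older equivalence with the attractor.
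\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}

The coding tree of an iterated function system records how the cells of the attractor are nested, but not which of them touch. Kaimanovich \cite{Ka} supplied this information by joining neighboring cells of equal level with horizontal edges. For the Sierpinski gasket, he found that the resulting augmented tree is Gromov hyperbolic and has the gasket as its boundary. Lau and Wang \cite{LW1,LW2} extended this to general systems. Kong, Lau and Wang \cite{KLW} then introduced the class of expansive graphs, in which a vertex may have several parents.

\medskip

Consider a rooted graph $(X,E)$ with levels $X_n$, horizontal distance $d_h$ and Gromov product $(\cdot|\cdot)$; full definitions are in Section \ref{sec:2}. It is \emph{expansive} if the relation $d_h\le 1$ passes from two vertices to their parents. It is \emph{$(m,k)$-departing} if $d_h\le 2k$ for two vertices forces $d_h\le k$ for their ancestors $m$ generations back. The main theorem of \cite{KLW} (Theorems 1.1 and 2.11 there) is the equivalence of (i), (ii) and (iii) below; see \cite{Sv,ZZXH} for recent applications. We prove it by way of a fourth condition (Theorem \ref{th2.4}).

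\begin{theorem}\label{th1.1}
For an expansive graph $(X,E)$, the following are equivalent:
\begin{enumerate}[(i)]
\item the graph is hyperbolic;
\item its horizontal geodesics have bounded length;
\item it is $(m,k)$-departing for some integers $m,k\ge1$;
\item there is an integer $k\ge1$ such that $d_h(x_n,y_n)\le k$ whenever $x,y\in X$, $n\le (x|y)$, and $x_n,y_n\in X_n$ are ancestors of $x,y$.
\end{enumerate}
\end{theorem}

The proof in \cite{KLW} first deforms geodesics into a convex shape by repeated local replacements. For (i) $\Leftrightarrow$ (ii) it refers to the argument for augmented trees \cite[Theorem 2.3]{LW1}. The usual proof of that case (see also \cite[Theorem 7.9]{Ki}) combines two convex geodesics in one direction, and invokes the thin triangle characterization of hyperbolicity in the other. A further analysis of convex geodesics gives (ii) $\Rightarrow$ (iii), and the converse goes through a rescaling lemma for the departing property.

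\medskip

The present proof rests on the observation that (i) and (iii) hold for the same reason. In any rooted graph, the triangle inequality gives
\[
d_h(x_n,y_n)\le 2k \quad\Rightarrow\quad (x|y)\ge n-k,
\]
while (iv) is the partial converse
\[
(x|y)\ge n \quad\Rightarrow\quad d_h(x_n,y_n)\le k.
\]
The first implication followed by the second is the departing property. The second, applied to two pairs and followed by the first, is hyperbolicity. Each of (i) and (iii) gives (ii) by a single inequality. This leaves (ii) $\Rightarrow$ (iv), the only step that uses expansiveness, and we obtain it by counting along an arbitrary geodesic. No deformation process, thin triangles or rescaling lemma is needed, and no outside result is used.

\medskip

Condition (iv) also passes directly to rays, where it takes the place of the separate estimate \cite[Proposition 3.1]{KLW}. We illustrate this by recovering Theorems 1.2 and 1.3 of \cite{KLW}, on the doubling property and on H\"older equivalence (Theorems \ref{th3.1} and \ref{th4.1}).

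\medskip

Several ingredients have earlier sources. Condition (iv) is a horizontal form of the classical fact that, in a hyperbolic space, geodesics from the base point to $x$ and $y$ stay close up to time $(x|y)$ \cite{Gr,GH}. For tile graphs, hyperbolicity is proved in \cite[Chapter 10]{BM} and \cite[Section 9]{BHM} by comparing the Gromov product with the scale at which two tiles separate. Projecting paths to a level is standard for augmented trees, and our count in effect reproves the existence of convex geodesics (\cite{Ka}, \cite[Proposition 2.3]{KLW}). A bound of the form $4\delta+1$ for horizontal geodesics appears in \cite{Ki} and \cite[Proposition 3.2]{CMS}. Our (iii) $\Rightarrow$ (ii) condenses the shortcut argument of \cite[Lemma 2.6 and Proposition 2.10]{KLW}; related arguments occur for self-similar groups \cite{HP} and subdivision rules \cite{Ru}. What we contribute is the direct passage from (ii) to (iv), and the use of (iv) to obtain (i) and (iii) together.

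\medskip

Section \ref{sec:2} contains the definitions and the entire proof of Theorem \ref{th1.1}. The two applications are in Sections \ref{sec:3} and \ref{sec:4}.

\section{Ancestors and hyperbolicity}
\label{sec:2}

A \emph{rooted graph} is a connected, locally finite, simple graph $(X,E)$ with a distinguished vertex $\vartheta$. Let $d$ be its graph distance, let $|x|=d(\vartheta,x)$ be the \emph{level} of $x$, and put $X_n=\{x:|x|=n\}$. An edge is \emph{horizontal} if its ends have the same level. Any other edge joins a \emph{parent} in some $X_n$ to a \emph{child} in $X_{n+1}$. The least length of a path of horizontal edges from $x$ to $y$ is denoted by $d_h(x,y)$, and is $\infty$ if there is no such path. A \emph{horizontal geodesic} is a path of horizontal edges that is a geodesic for $d$.

\medskip

The \emph{ancestors} of $x$ are $x$ itself, its parents, their parents, and so on. For $0\le n\le|x|$ there is at least one ancestor of $x$ in $X_n$, and we write $x_n$ for any one of them. Unless a choice is specified, \emph{a statement about $x_n$ and $y_n$ is meant for all choices}, made independently even when $x=y$.

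\begin{definition}[\cite{Gr}]\label{de2.1}
The \emph{Gromov product} is $(x|y)=\frac12\big(|x|+|y|-d(x,y)\big)$. A rooted graph is \emph{hyperbolic} if, for some $\delta\ge0$,
\[
(x|y)\ge\min\{(x|z),(z|y)\}-\delta,\qquad\forall\ x,y,z\in X.
\]
\end{definition}

The triangle inequality gives $0\le(x|y)\le\min\{|x|,|y|\}$. For $n\le\min\{|x|,|y|\}$ it also gives $d(x,y)\le(|x|-n)+d(x_n,y_n)+(|y|-n)$, and hence
\begin{equation}\label{eq2.1}
(x|y)\ \ge\ n-\tfrac12 d(x_n,y_n)\ \ge\ n-\tfrac12 d_h(x_n,y_n).
\end{equation}

We state Definitions 2.1 and 2.5 of \cite{KLW} in contrapositive form.

\begin{definition}\label{de2.2}
A rooted graph is \emph{expansive} if, for all $n\ge0$ and $x,y\in X_{n+1}$,
\[
d_h(x,y)\le1\quad\Rightarrow\quad d_h(x_n,y_n)\le1.
\]
It is \emph{$(m,k)$-departing} if, for all $n\ge0$ and $x,y\in X_{n+m}$,
\[
d_h(x,y)\le2k\quad\Rightarrow\quad d_h(x_n,y_n)\le k.
\]
\end{definition}

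\begin{lemma}\label{th2.3}
In an expansive graph, suppose that $x,y$ are adjacent, or that one is an ancestor of the other. Then $d_h(x_n,y_n)\le1$ for all $n\le\min\{|x|,|y|\}$.
\end{lemma}

\begin{proof}
If $d_h(x,y)\le1$, iterate the definition. This includes $x=y$, so two ancestors of one vertex on the same level have $d_h\le1$. In the remaining cases, $x_n$ and $y_n$ are both ancestors of $x$ or both ancestors of $y$.
\end{proof}

\begin{theorem}\label{th2.4}
For an expansive graph $(X,E)$, the following are equivalent:
\begin{enumerate}[(i)]
\item the graph is hyperbolic;
\item for some integer $L$, every horizontal geodesic has length at most $L$;
\item the graph is $(m,k)$-departing for some integers $m,k\ge1$;
\item for some integer $k\ge1$, we have $d_h(x_n,y_n)\le k$ for all $x,y\in X$ and all integers $0\le n\le(x|y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (iv): Take any geodesic from $x$ to $y$, and let $w$ be a vertex on it of least level, say $t$. Walk along the geodesic from $w$ to $x$, choosing an ancestor in $X_t$ for each vertex, with one rule: \emph{on a step to a child, keep the same ancestor}. There are at least $|x|-t$ such steps. On every other step the chosen ancestor moves by at most one horizontal edge, by Lemma \ref{th2.3}. We thus reach an ancestor $u\in X_t$ of $x$, and likewise an ancestor $v\in X_t$ of $y$, with
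\[
d_h(w,u)\le d(w,x)-(|x|-t),\qquad d_h(w,v)\le d(w,y)-(|y|-t).
\]
Adding these and then using \eqref{eq2.1}, we get
\[
0\ \le\ d_h(u,v)\ \le\ 2t-2(x|y)\ \le\ d(u,v).
\]
Hence $t\ge(x|y)$, and $u,v$ are joined by a horizontal geodesic $u,\dots,v$, which has length at most $L$. For $n\le(x|y)$, Lemma \ref{th2.3} now applies to each consecutive pair in the sequence $x,u,\dots,v,y$. This gives $d_h(x_n,y_n)\le L+2$.

\medskip

(iv) $\Rightarrow$ (i): Let $n=\lfloor\min\{(x|z),(z|y)\}\rfloor$. Then $d_h(x_n,y_n)\le d_h(x_n,z_n)+d_h(z_n,y_n)\le2k$, so $(x|y)\ge n-k$ by \eqref{eq2.1}. Take $\delta=k+1$.

\medskip

(iv) $\Rightarrow$ (iii): If $x,y\in X_{n+k}$ and $d_h(x,y)\le2k$, then $(x|y)\ge n$, so $d_h(x_n,y_n)\le k$. Thus the graph is $(k,k)$-departing.

\medskip

For the last two implications, consider a horizontal geodesic of length $\ell$ from $x$ to $y$ in $X_n$.

\medskip

(i) $\Rightarrow$ (ii): Some vertex $z$ on it is within distance $(\ell+1)/2$ of both ends. Hyperbolicity gives $n-\ell/2\ge n-(\ell+1)/4-\delta$, that is, $\ell\le4\delta+1$.

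\medskip

(iii) $\Rightarrow$ (ii): If $n<m$, then $\ell\le|x|+|y|<2m$. Otherwise, cut the geodesic into $\lceil\ell/(2k)\rceil$ pieces of length at most $2k$, and choose an ancestor in $X_{n-m}$ for each division point, including $x$ and $y$. Consecutive ancestors are within distance $k$. Going from $x$ to $y$ through them shows that
\[
\ell\ \le\ 2m+k\lceil\ell/(2k)\rceil\ <\ 2m+\ell/2+k,
\]
so $\ell<4m+2k$.
\end{proof}

\noindent{\bf Remark.}
The proof does not use local finiteness, and it allows vertices without children. The constants depend linearly on one another, and we have not optimized them. For example, (ii) yields the $(L+2,L+2)$-departing property here, whereas the argument in \cite{KLW} yields $(L+1,L+2)$.

\section{Rays and hyperbolic boundaries}
\label{sec:3}

Let $(X,E)$ be expansive and hyperbolic, and let $k$ be as in Theorem \ref{th2.4}(iv). A \emph{ray} is a path ${\bf x}=[x_i]_{i\ge0}$ with $x_i\in X_i$; from now on, subscripts refer to the vertices of the given ray. For two rays, $(x_i|y_i)$ is nondecreasing by \eqref{eq2.1}. Denote its limit by $({\bf x}|{\bf y})\in[0,\infty]$. A finite limit is attained, because the terms lie in $\frac12\mathbb Z$. Therefore (iv) and \eqref{eq2.1} give, for every $n\ge0$,
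\begin{gather}
({\bf x}|{\bf y})\ge n\quad\Rightarrow\quad d_h(x_n,y_n)\le k, \label{eq3.1}\\
({\bf x}|{\bf y})\ge n-\tfrac12d_h(x_n,y_n). \label{eq3.2}
\end{gather}

We use the standard construction of the boundary (\cite[Chapter 7]{GH}, \cite[Section 22]{Wo}). Fix $a>0$ with $e^{a\delta}<\sqrt2$. The Gromov metric $\theta_a$ on $X$ satisfies $C^{-1}e^{-a(x|y)}\le\theta_a(x,y)\le e^{-a(x|y)}$ for $x\ne y$, with a constant $C\ge1$. The \emph{hyperbolic boundary} $\partial X$ consists of the points added in the $\theta_a$-completion. Every ray converges to a point of $\partial X$, and every point of $\partial X$ is the limit of a ray. If ${\bf x},{\bf y}$ converge to $\xi,\eta$, then passing to the limit gives
\begin{equation}\label{eq3.3}
C^{-1}e^{-a({\bf x}|{\bf y})}\le\theta_a(\xi,\eta)\le e^{-a({\bf x}|{\bf y})},
\end{equation}
where $e^{-\infty}=0$.

\medskip

A metric space is \emph{doubling} if there is $N$ such that every ball can be covered by at most $N$ balls of half its radius. The next result is \cite[Theorem 1.2]{KLW}; see also \cite[Theorem 9.2]{BS}.

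\begin{theorem}\label{th3.1}
If an expansive hyperbolic graph has degrees bounded by $D<\infty$, then $(\partial X,\theta_a)$ is doubling.
\end{theorem}

\begin{proof}
Fix an integer $j\ge1$ with $Ce^{-a(j-1)}\le\frac12$. Given a ball $B(\xi,r)$, let $n\ge0$ be the least integer with $e^{-a(n+1)}<Cr$. Then $n=0$ or $Cr\le e^{-an}$. Choose a ray ${\bf x}$ converging to $\xi$, and for each $\eta\in B(\xi,r)$ a ray ${\bf y}$ converging to $\eta$.

By \eqref{eq3.3} we have $({\bf x}|{\bf y})\ge n$, so $d(x_n,y_{n+j})\le k+j$ by \eqref{eq3.1}. The vertex $y_{n+j}$ therefore takes at most $(D+1)^{k+j}$ values. By \eqref{eq3.2} and \eqref{eq3.3}, two points with the same value are at distance at most $e^{-a(n+j)}<r/2$. Hence $N=(D+1)^{k+j}$ suffices.
\end{proof}

\section{Index maps and H\"older equivalence}
\label{sec:4}

Start with a rooted graph that has no horizontal edges and in which every vertex has a child. Let $(M,\rho)$ be a complete metric space, and let $b>0$. An \emph{index map of exponential type-$(b)$} assigns to each vertex $x$ a nonempty compact set $\Phi(x)\subset M$, so that $\Phi(y)\subset\Phi(x)$ for each child $y$ of $x$, and $\operatorname{diam}\Phi(x)\le ce^{-b|x|}$ for a constant $c$. Its \emph{attractor} is $K=\bigcap_n\bigcup_{x\in X_n}\Phi(x)$. For a ray ${\bf x}$, the set $\bigcap_n\Phi(x_n)$ consists of one point $\kappa_0({\bf x})\in K$.

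\medskip

Fix $\gamma>0$. The \emph{$AI_b$-graph} is formed by joining distinct $x,y\in X_n$ whenever $\operatorname{dist}(\Phi(x),\Phi(y))\le\gamma e^{-bn}$. This changes neither levels nor ancestors. The graph is expansive, since passing to parents enlarges both the sets and the threshold. The next result is \cite[Theorem 1.3]{KLW}, and the departing property is checked as in that paper. We write $\asymp$ for comparability up to constant factors.

\begin{theorem}\label{th4.1}
The $AI_b$-graph is hyperbolic and is $(m,1)$-departing for some $m$. The map $\kappa_0$ descends to a bijection $\kappa:\partial X\to K$ with
\[
\rho(\kappa(\xi),\kappa(\eta))\asymp\theta_a(\xi,\eta)^{b/a},\qquad\forall\ \xi,\eta\in\partial X.
\]
\end{theorem}

\begin{proof}
For $x,y\in X_n$ with $d_h(x,y)\le\ell$, the triangle inequality gives
\begin{equation}\label{eq4.1}
\operatorname{diam}\big(\Phi(x)\cup\Phi(y)\big)\le(\ell+1)(c+\gamma)e^{-bn}.
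\end{equation}
Taking $\ell=2$ shows that the graph is $(m,1)$-departing once $\gamma e^{bm}\ge3(c+\gamma)$. By Theorem \ref{th2.4} it is hyperbolic, and Section \ref{sec:3} applies.

Let ${\bf x},{\bf y}$ converge to $\xi,\eta$, and put $s=\rho(\kappa_0({\bf x}),\kappa_0({\bf y}))$. If $n\le({\bf x}|{\bf y})$, then $s\le(k+1)(c+\gamma)e^{-bn}$ by \eqref{eq3.1} and \eqref{eq4.1}. If $n>({\bf x}|{\bf y})+\frac12$, then $d_h(x_n,y_n)>1$ by \eqref{eq3.2}, so $s>\gamma e^{-bn}$. Together with \eqref{eq3.3}, these bounds give
\[
s\asymp e^{-b({\bf x}|{\bf y})}\asymp\theta_a(\xi,\eta)^{b/a},
\]
also when $({\bf x}|{\bf y})=\infty$. Thus $\kappa$ is well defined and injective, and satisfies the stated estimate.

Finally, let $q\in K$. The set $\{x:q\in\Phi(x)\}$ meets every level and contains all ancestors of its members. As the levels are finite, it contains a ray ${\bf x}$ by K\"onig's lemma, and $\kappa_0({\bf x})=q$. Hence $\kappa$ is onto.
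\end{proof}

\end{document}
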